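\documentclass[pra,aps,amsmath,amssymb]{revtex4}

\newcommand{\Hil}{{\mathcal H}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Com}{{\mathcal C}}
\newcommand{\kB}{k_{\rm\scriptscriptstyle B}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\trho}{\tilde\rho}

\begin{document}

\title{Time-energy and time-entropy uncertainty relations for the entire history of steepest-entropy-ascent quantum relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Beretta's uncertainty relation $(2\tau_F\Delta_H/\hbar)^2+(\tau_F\Delta_S/\kB\tau)^2\ge1$ for steepest-entropy-ascent quantum dynamics. That relation, like the later Fisher-information speed limits, bounds the characteristic time $\tau_F$ of an observable in terms of the current state, which must be found by solving a nonlinear equation. We bound it in terms of the initial state. For any nonsingular initial state of a finite-level system, whether or not it commutes with the Hamiltonian, and for constant dissipation time $\tau$, we prove that
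$(2\tau_F\Delta_H/\hbar)^2\tanh^2(\chi_0e^{-t/\tau}/2)+(\tau_F\delta_0e^{-t/\tau}/2\tau)^2\ge1$.
Here $\chi_0$ and $\delta_0$ are the projective distances of the initial state from the states that commute with the Hamiltonian and from the canonical states. The relation is optimal for all values of its parameters. It follows from a contraction property that also gives global exponential convergence to equilibrium, at a rate independent of the Hamiltonian and of the dimension. We then prove an asymptotically sharp bound on the number of dissipative characteristic times in an entire relaxation, where the usual length-dissipation inequality diverges. A further bound depends only on the dimension and covers singular states. As a consequence, the fastest dissipation compatible with the Mandelstam-Tamm relation reaches equilibrium in finite time.
\end{abstract}

\maketitle

\section{Introduction}

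Since the work of Mandelstam and Tamm \cite{MT}, the time-energy uncertainty relation has served to estimate rates of change without solving the equation of motion. In unitary dynamics this is possible because the energy spread $\Delta_H$ is conserved, so that the initial state fixes the bound $\tau_F\ge\hbar/2\Delta_H$ once and for all. With dissipation, the quantities that enter the known bounds evolve with the state. Here we ask what the initial state alone implies about all later characteristic times in steepest-entropy-ascent (SEA) dynamics \cite{SEA}, a nonlinear model of irreversible relaxation that remains in active use \cite{recent}.

Let the Hilbert space $\Hil$ have finite dimension $N$. We assume that the Hamiltonian $H$ is time independent and not a multiple of the identity $I$. Let $Q_1,\dots,Q_r$ be any further conserved observables, each commuting with $H$, and denote by $\V$ the real span of $I,H,Q_1,\dots,Q_r$. The SEA equation for the density operator is
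\begin{equation}\label{eom}
\frac{\dd\rho}{\dd t}=-\frac{i}{\hbar}[H,\rho]+\frac{1}{2\kB\tau}\{\Delta M,\rho\}\ ,\qquad \Delta M=S-\kB G(\rho)\ .
\end{equation}
Here $\tau>0$ is a constant or a continuous functional of $\rho$. The entropy operator $S$ equals $-\kB\ln\rho$ on the range of $\rho$ and zero on its kernel. The operator $G(\rho)$ minimizes $\Tr[\rho(S-\kB G)^2]$ over $G\in\V$. Equivalently,
\begin{equation}\label{orth}
\Tr(\rho\{\Delta M,Y\})=0\quad\text{for all }Y\in\V\ ,
\end{equation}
so that the mean value of every $Y\in\V$ is conserved. Thus $\Delta M$ is the nonequilibrium Massieu operator of Ref.~\cite{B05} minus its mean. For this dynamics, Beretta \cite{B05,B19} showed that every observable $F$ satisfies
\begin{equation}\label{old}
\left(\frac{\tau_F\Delta_H}{\hbar/2}\right)^2+\left(\frac{\tau_F\Delta_S}{\kB\tau}\right)^2\ge
\left(\frac{\tau_F\Delta_H}{\hbar/2}\right)^2+\left(\frac{\tau_F\Delta_M}{\kB\tau}\right)^2\ge1\ .
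\end{equation}

Sharper instantaneous bounds are now known. Garc\'ia-Pintos \emph{et al.} \cite{GP}, building on Refs.~\cite{BC,Nicholson}, bound $1/\tau_F^2$ by the quantum Fisher information. That bound is attained by a suitable $F$, so no observable-independent bound can improve on it once $\rho(t)$ is known. It has refinements for specified observables \cite{GP,Bringewatt}. For the unitary term, Kimura, Mayumi and Yamashita \cite{Kimura} found the best correction to the Robertson inequality that depends only on the state. All these results take $\rho(t)$ as given, and none says how the bound behaves as the relaxation proceeds. For finite time intervals there is the length-dissipation inequality \cite{length}, but its bound grows as the square root of the elapsed time.

What is missing is global control of the solutions of Eq.~(\ref{eom}). The equation is well understood near equilibrium, and for states that commute with the conserved observables \cite{Gheorghiu,PRE}. We know of no earlier global rate for general states. We obtain one here, under the assumption that
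\begin{equation}\label{closure}
[X,[X,Y]]\in\V\quad\text{for all }X,Y\in\V\ .
\end{equation}
This holds if only the energy is conserved, if the $Q_i$ commute with one another, or if they span a Lie algebra, as the components of angular momentum do.

The main uncertainty relation is stated in Section \ref{General} and proved in Section \ref{Shortest}. Section \ref{Entropy} gives bounds for the entire history, and Section \ref{Occupation} applies them to occupation probabilities and equilibration times. In Section \ref{Example}, exactly solvable trajectories establish optimality. Arbitrary singular states are treated in the Appendix.

\section{\label{General}General uncertainty relations}

We follow the notation of Ref.~\cite{B05}. For hermitian $F$ and $K$, we write $\mean F=\Tr(\rho F)$, $\Delta F=F-\mean FI$, and
\begin{gather}
\sigma_{FK}=\tfrac12\mean{\{\Delta F,\Delta K\}}\ ,\qquad \eta_{FK}=\mean{[F,K]}/2i\ ,\qquad \Delta_F=\sqrt{\sigma_{FF}}\ ,\\
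r_{FK}=\sigma_{FK}/\Delta_F\Delta_K\ ,\qquad c_{FK}=\eta_{FK}/\Delta_F\Delta_K\ .
\end{gather}
For time-independent $F$, Eqs.~(\ref{eom}) and (\ref{orth}) give
\begin{equation}\label{rates}
\frac{\dd\mean F}{\dd t}=\frac{2\eta_{FH}}{\hbar}+\frac{\sigma_{FM}}{\kB\tau}\ ,\qquad
\frac{\dd\mean S}{\dd t}=\frac{\sigma_{MM}}{\kB\tau}\ .
\end{equation}
The characteristic time of an observable with $\Delta_F>0$ is $\tau_F=\Delta_F/|\dd\mean F/\dd t|$. All our uncertainty relations are to be read as upper bounds on $1/\tau_F$, so they hold trivially when the rate vanishes.

Let $L_U$ be a hermitian solution of $\frac12\{L_U,\rho\}=-i[H,\rho]/\hbar$. Then $\mean{L_U}=0$ and
\begin{equation}\label{LU}
\sigma_{FL_U}=2\eta_{FH}/\hbar\quad\text{for every }F\ .
\end{equation}
Because $S$ commutes with $\rho$ and $G$ with $H$, we have $\eta_{MH}=0$ and hence $\sigma_{ML_U}=0$. With $L=L_U+\Delta M/\kB\tau$, the first of Eqs.~(\ref{rates}) reads $\dd\mean F/\dd t=\sigma_{FL}$. The Schwarz inequality then gives
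\begin{equation}\label{fisher}
\frac1{\tau_F^2}\le\sigma_{LL}=\Delta_{L_U}^2+\frac{\Delta_M^2}{\kB^2\tau^2}\ ,
\end{equation}
with equality if $F$ coincides with $L$ at the instant considered. This is the Fisher-information bound \cite{BC,GP} written for Eq.~(\ref{eom}). Our task is to control its two terms.

We first note what (\ref{fisher}) implies for the fluctuations of energy and entropy. Subtracting from $H$ an operator that commutes with $\rho$ does not alter the unitary rate of change, as is well known \cite{Andersson}. Setting $F=L_U$ in (\ref{LU}) and using the Robertson inequality, we thus get $\Delta_{L_U}\le2\Delta_{H-\lambda S}/\hbar$ for every real $\lambda$. By the definition of $G$, also $\Delta_M\le\Delta_{S-\mu H}$ for every real $\mu$. Minimizing over $\lambda$ and $\mu$ produces the same factor $1-r_{SH}^2$ in both terms. Therefore, when $\Delta_H\Delta_S>0$,
\begin{equation}\label{variance}
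\left(\frac{\tau_F\Delta_H}{\hbar/2}\right)^2+\left(\frac{\tau_F\Delta_S}{\kB\tau}\right)^2\ge\frac1{1-r_{SH}^2}\ .
\end{equation}
The right-hand side is the best possible (Section \ref{Example}), but it still refers to the current state.

To obtain functionals whose evolution can be predicted, let $\rho>0$ and let $\W$ be a real linear space of hermitian operators containing $I$. We define
\begin{equation}\label{dist}
d_\W(\rho)=\min\{a\ge0:\ e^{-X}\le\rho\le e^{a}e^{-X}\ \text{for some }X\in\W\}\ .
\end{equation}
The minimum exists by compactness, since $e^{-a}\rho\le e^{-X}\le\rho$. It is the distance from $\rho$ to the set of operators $e^{-X}$, $X\in\W$, in Hilbert's projective metric \cite{Bushell,RKW}. Denoting by $\Com$ the space of all hermitian operators that commute with $H$, we set
\begin{equation}
\chi(\rho)=d_\Com(\rho)\ ,\qquad\delta(\rho)=d_\V(\rho)\ .
\end{equation}
The functional $\chi$ measures coherence between energy levels, and vanishes exactly when $[\rho,H]=0$. The functional $\delta$ measures disequilibrium, and vanishes exactly on the generalized canonical states. Any trial $X$ in (\ref{dist}) gives an upper bound. In particular, in terms of the extreme eigenvalues of $\rho$,
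\begin{equation}\label{crude}
\chi\le\delta\le\ln(p_{\max}/p_{\min})\ .
\end{equation}

The functional $\chi$ bounds the unitary term. Choose $\gamma$ commuting with $H$ such that $\gamma\le\rho\le e^\chi\gamma$, and let $Z_\pm=\Delta F/\Delta_F\pm i\Delta H/\Delta_H$. Then $\Tr(\rho Z_\pm^\dagger Z_\pm)=2(1\mp c_{FH})$. The two numbers $\Tr(\gamma Z_\pm^\dagger Z_\pm)$ are equal, because $\Tr(\gamma[F,H])=0$. Hence
\begin{equation}
2(1\mp c_{FH})\le e^\chi\,\Tr(\gamma Z_\pm^\dagger Z_\pm)=e^\chi\,\Tr(\gamma Z_\mp^\dagger Z_\mp)\le2e^\chi(1\pm c_{FH})\ .
\end{equation}
Solving for $c_{FH}$, and then taking $F=L_U$ in (\ref{LU}), we obtain
\begin{equation}\label{ubound}
|c_{FH}|\le\tanh\frac\chi2\ ,\qquad \Delta_{L_U}\le\frac{2\Delta_H}{\hbar}\tanh\frac\chi2\ .
\end{equation}
The mechanism is that of Wielandt's inequality \cite{HJ}. The choice $\gamma\propto I$ gives the factor $(p_{\max}-p_{\min})/(p_{\max}+p_{\min})$ of Ref.~\cite{Kimura}. By (\ref{crude}) our factor is never larger. It also vanishes at every canonical state, whereas theirs vanishes only at infinite temperature.

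The functional $\delta$ bounds the dissipative term. We recall the L\"owner-Heinz theorem \cite{Bhatia}: if $0<A\le B$, then $A^s\le B^s$ for $0\le s\le1$, and $\ln A\le\ln B$. For the optimal $X\in\V$ in (\ref{dist}) it gives $-\delta I\le S/\kB-X\le0$. The trial operator $X-\delta I/2\in\V$ therefore differs from $S/\kB$ by at most $\delta/2$ in operator norm. Since $G(\rho)$ minimizes the mean square difference,
\begin{equation}\label{dbound}
\Delta_M\le\kB\,\delta/2\ .
\end{equation}

Now let $\rho_0=\rho(0)>0$, $\chi_0=\chi(\rho_0)$ and $\delta_0=\delta(\rho_0)$, and introduce the dimensionless time
\begin{equation}
u=\int_0^t\frac{\dd t'}{\tau(\rho(t'))}\ ,
\end{equation}
which equals $t/\tau$ when $\tau$ is constant. Both distances contract along every trajectory (proof in Section \ref{Shortest}):
\begin{equation}\label{contraction}
\chi(\rho(t))\le\chi_0\,e^{-u}\ ,\qquad\delta(\rho(t))\le\delta_0\,e^{-u}\ .
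\end{equation}
Inserting (\ref{ubound}), (\ref{dbound}) and (\ref{contraction}) into (\ref{fisher}) gives our main relation. \emph{Under assumption (\ref{closure}), for every $\rho_0>0$, every observable $F$ and every $t\ge0$,}
\begin{equation}\label{main}
\left[\frac{\tau_F\Delta_H}{\hbar/2}\,\tanh\frac{\chi_0e^{-u}}2\right]^2+
\left[\frac{\tau_F}{\tau}\,\min\left\{\frac{\Delta_M}{\kB},\frac{\delta_0e^{-u}}2\right\}\right]^2\ge1\ .
\end{equation}

Neither term exceeds its counterpart in either form of (\ref{old}), and the first is strictly smaller. The gain is unbounded. For constant $\tau$, the lower bound on $\tau_F$ from (\ref{old}) tends to a finite limit at equilibrium. In contrast, let $w\ge2\Delta_H$ be the difference between the extreme eigenvalues of $H$. Then (\ref{main}) implies
\begin{equation}\label{simple}
\tau_F\ge\frac{2\,e^{t/\tau}}{\sqrt{(w\chi_0/\hbar)^2+(\delta_0/\tau)^2}}\ ,
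\end{equation}
in which nothing refers to the current state.

Some condition on $\rho_0$ is unavoidable, because a pure state evolves unitarily and attains $\tau_F=\hbar/2\Delta_H$ at all times. If $\rho_0$ is singular but its range is invariant under $\V$, as in the numerical example of Ref.~\cite{B05}, all our results apply with $\Hil$ replaced by that range.

\section{\label{Shortest}Growth of the shortest characteristic time}

Every element of $\V$ commutes with $H$. Hence the interaction-picture state $\trho=e^{iHt/\hbar}\rho\,e^{-iHt/\hbar}$ has the same $G$, $\chi$, $\delta$, $\Delta_M$ and $\Delta_H$ as $\rho$. As a function of $u$, it solves
\begin{equation}\label{frozen}
\frac{\dd A}{\dd u}=-A\ln A-\frac12\{G(u),A\}\ ,\qquad G(u)=G(\trho(u))\ .
\end{equation}
On positive definite operators, (\ref{orth}) is a nonsingular linear system for $G$, so $G(\rho)$ is smooth. There is therefore a unique positive definite solution $\trho(u)$ on a maximal interval $[0,u_+)$.

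The idea of the proof is to regard $G(u)$ as a prescribed function, and to enclose $\trho$ between two other solutions of (\ref{frozen}). These need not have unit trace or conserve energy. The argument has three steps.

\emph{Comparison of solutions.} Let $A(u)$ and $B(u)$ be positive definite solutions of (\ref{frozen}) on $[0,u_+)$ with the same $G(u)$. We claim that, for any real $a$,
\begin{equation}\label{compare}
A(0)\le e^aB(0)\quad\text{implies}\quad A(u)\le\exp(ae^{-u})\,B(u)\ .
\end{equation}
The use of order preservation and scaling to prove contraction is a standard technique \cite{Bushell,GQ}. What must be verified is that Eq.~(\ref{frozen}) preserves order, although $-A\ln A$ is not a monotone function.

For $\epsilon>0$ put $B_\epsilon(u)=\exp(ae^{-u}+\epsilon)B(u)$. Differentiation gives
\begin{equation}
\frac{\dd B_\epsilon}{\dd u}=-B_\epsilon\ln B_\epsilon-\frac12\{G(u),B_\epsilon\}+\epsilon B_\epsilon\ .
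\end{equation}
The difference $D=B_\epsilon-A$ is positive definite at $u=0$. Suppose that it first fails to be so at $u_1>0$. Then $D(u_1)\ge0$, and $D(u_1)\psi=0$ for some unit vector $\psi$. Since $\langle\psi|D(u)|\psi\rangle>0$ for $u<u_1$, its derivative at $u_1$ is not positive.

On the other hand, at $u_1$ the function $f(s)=\langle\psi|B_\epsilon^s-A^s|\psi\rangle$ is nonnegative on $[0,1]$ by the L\"owner-Heinz theorem, and $f(1)=0$. Hence
\begin{equation}
f'(1)=\langle\psi|B_\epsilon\ln B_\epsilon-A\ln A|\psi\rangle\le0\ .
\end{equation}
Moreover $\langle\psi|\{G,D\}|\psi\rangle=0$, because $D\psi=0$. It follows that at $u_1$
\begin{equation}
\frac{\dd}{\dd u}\langle\psi|D|\psi\rangle=-f'(1)+\epsilon\langle\psi|B_\epsilon|\psi\rangle>0\ ,
\end{equation}
a contradiction. Thus $A<B_\epsilon$ throughout, and $\epsilon\to0$ proves (\ref{compare}).

\emph{Invariant families of solutions.} Let $\W$ be either $\V$ or $\Com$. In both cases $G(u)\in\W$, and $[X,[X,Y]]\in\W$ for all $X,Y\in\W$. Write $B=e^{-X}$, and denote $u$ derivatives by a prime. In an eigenbasis of $X$, with eigenvalues $x_j$,
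\begin{equation}
B'_{jk}=\frac{e^{-x_j}-e^{-x_k}}{x_j-x_k}\,X'_{jk}\ ,\qquad \{G,B\}_{jk}=(e^{-x_j}+e^{-x_k})\,G_{jk}\ ,
\end{equation}
where the quotient means $-e^{-x_j}$ if $x_j=x_k$. Therefore $B$ solves (\ref{frozen}) if and only if
\begin{equation}\label{Xeq}
X'=-X+\phi(\ad_X)\,G(u)\ ,\qquad\phi(x)=\frac x2\coth\frac x2\ ,
\end{equation}
where $\ad_X=[X,\,\cdot\,]$ and $\phi(0)=1$.

The function $\phi$ is even, so on the finite spectrum of $\ad_X$ it agrees with a real polynomial in $x^2$. Consequently the right-hand side of (\ref{Xeq}) belongs to $\W$ whenever $X$ does. (The double-commutator condition plays the same role in Mostow's description of totally geodesic sets of positive matrices \cite{Mostow}.) The right-hand side is smooth in $X$, and it grows at most linearly because $\phi(x)\le1+|x|/2$. Hence every $X(0)\in\W$ gives a solution $X(u)\in\W$ on all of $[0,u_+)$.

Now let $a=d_\W(\rho_0)$, and choose $X(0)$ optimal in (\ref{dist}). We apply (\ref{compare}) to each of the two inequalities $e^{-X(0)}\le\rho_0$ and $\rho_0\le e^ae^{-X(0)}$, and find
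\begin{equation}\label{sandwich}
e^{-X(u)}\le\trho(u)\le\exp(ae^{-u})\,e^{-X(u)}\ .
\end{equation}
This proves both relations (\ref{contraction}) on $[0,u_+)$.

\emph{Existence for all times and convergence.} Take $\W=\V$ in (\ref{sandwich}). Since $\trho\le I$, taking logarithms gives $0\le X(u)\le\delta_0I-\ln\trho(u)$. The mean values of all elements of $\V$ are conserved, so
\begin{equation}
p_{\min}(\rho_0)\,\|X(u)\|\le\Tr[\rho_0X(u)]=\Tr[\trho(u)X(u)]\le\delta_0+\ln N\ .
\end{equation}
By (\ref{sandwich}), $\trho(u)$ stays in a compact set of positive definite operators. Hence $u_+=\infty$, which completes the proof of (\ref{contraction}) and (\ref{main}).

Because $X(u)$ is bounded, (\ref{sandwich}) also shows that every limit point of $\trho(u)$ has the form $e^{-X}$ with $X\in\V$. Two such points $\rho_1$ and $\rho_2$ have the same conserved mean values, so $\Tr[(\rho_1-\rho_2)(\ln\rho_1-\ln\rho_2)]=0$. This is the sum of their two relative entropies, whence $\rho_1=\rho_2$. Thus $\trho$ converges to the generalized canonical state $\rho_{\rm e}$ with the initial values of the invariants. So does $\rho$, since $[\rho_{\rm e},H]=0$.

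\section{\label{Entropy}Entropy generation and the overall number of characteristic times}

For an observable that commutes with $H$, Eq.~(\ref{rates}) gives $\tau_F\ge\tau_D$, where $\tau_D=\kB\tau/\Delta_M$ is the dissipative characteristic time of Ref.~\cite{B05}. With $v=\Delta_M/\kB$, the number of such times in the entire relaxation is
\begin{equation}\label{elldef}
\ell=\int\frac{\dd t}{\tau_D}=\int_0^\infty v\,\dd u\ .
\end{equation}
It does not depend on the choice of $\tau(\rho)$. It is also the Fisher length of the path $\trho(u)$, which for classical distributions was proposed in Ref.~\cite{B13} as a global measure of disequilibrium.

Let $\Sigma=(\mean S_{\rm e}-\mean S_0)/\kB$ be the total entropy generated, and assume $\rho_0\ne\rho_{\rm e}$. From (\ref{rates}), (\ref{dbound}) and (\ref{contraction}),
\begin{equation}\label{two}
\int_0^\infty v^2\,\dd u=\Sigma>0\ ,\qquad v(u)\le\tfrac12\delta_0e^{-u}\ .
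\end{equation}
The first relation alone yields the length-dissipation inequality $\int_0^uv\,\dd u'\le\sqrt{u\Sigma}$ \cite{length}, which gives no bound on $\ell$. The second yields the global relaxation law
\begin{equation}\label{Sdecay}
\mean S_{\rm e}-\mean S=\kB\int_u^\infty v^2\,\dd u'\le\frac{\kB\delta_0^2}{8}\,e^{-2u}\ .
\end{equation}
In particular $\delta_0^2\ge8\Sigma$, so there is a unique $y\ge1$ such that
\begin{equation}\label{ydef}
y-1-\ln y=\ln(\delta_0^2/8\Sigma)\ .
\end{equation}
In terms of it, \emph{the entire history obeys the time-entropy relation}
\begin{equation}\label{global}
\left(\int\frac{\dd t}{\tau_D}\right)^2\le\frac{(y+1)^2}{2y}\,\Sigma\le\Sigma\left(2+\ln\frac{\delta_0^2}{8\Sigma}\right)\ .
\end{equation}

To prove it, set $v_0=\sqrt{2\Sigma/y}$ and $u_*=(y-1)/2$. Equation (\ref{ydef}) says that $\frac12\delta_0e^{-u_*}=v_0$. The function $g(v)=v-v^2/2v_0$ never exceeds $v_0/2$, and it increases on $[0,v_0]$. We use the first property for $u\le u_*$, and the second, together with (\ref{two}), for $u\ge u_*$:
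\begin{equation}
\ell-\frac{\Sigma}{2v_0}=\int_0^\infty g(v)\,\dd u\le\frac{v_0u_*}2+\int_0^\infty g(v_0e^{-x})\,\dd x=\frac{v_0u_*}2+\frac{3v_0}4\ .
\end{equation}
Since $\Sigma/2v_0=v_0y/4$, we get $\ell\le v_0(y+1)/2$, which is the first inequality. The second is equivalent to the elementary inequality $2\ln y\le y-1/y$ for $y\ge1$.

Relation (\ref{global}) does not involve the dimension or the level spacings. By (\ref{crude}), a small eigenvalue of $\rho_0$ enters at worst through $\ln\ln(1/p_{\min})$. The first inequality is asymptotically attained both as $y\to1$ and as $y\to\infty$ (Section \ref{Example}).

Observables that do not commute with $H$ also go through only finitely many characteristic times. For constant $\tau$, Relations (\ref{fisher}), (\ref{ubound}) and (\ref{contraction}) give
\begin{equation}\label{allF}
\int_0^\infty\frac{\dd t}{\tau_F}\le\ell+\frac{w\tau}{\hbar}\int_0^{\chi_0/2}\frac{\tanh x}{x}\,\dd x\ .
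\end{equation}
The corresponding integral of (\ref{old}) diverges linearly in time.

Finally, $\delta_0$ may diverge as $\rho_0$ approaches a singular state, but $\ell$ cannot. \emph{For each $N$ there is a finite constant $C_N$ such that}
\begin{equation}\label{uniform}
\int\frac{\dd t}{\tau_D}\le C_N
\end{equation}
\emph{over the whole past and future of every trajectory, singular or not, for every $H$ and every choice of the $Q_i$} (proof in the Appendix). Assumption (\ref{closure}) is not needed for this result.

\section{\label{Occupation}Occupation probabilities and time to equilibrium}

Let $P$ project onto an energy level, and let $p=\mean P$. Since $\Delta_P^2=p(1-p)$, the bound $\tau_P\ge\tau_D$ reads $2|\dd\arccos\sqrt p/\dd t|\le1/\tau_D$ \cite{B05}. We can now integrate it to infinite time. The total variation of $\arccos\sqrt p$, counting every reversal of direction, is at most $\ell/2$, and by (\ref{two})
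\begin{equation}\label{occ}
|p-p_{\rm e}|\le\left|\arccos\sqrt{p}-\arccos\sqrt{p_{\rm e}}\,\right|\le\tfrac14\delta_0\,e^{-u}\ .
\end{equation}
For constant $\tau$, every occupation probability is therefore within $\epsilon$ of its final value as soon as
\begin{equation}\label{loglog}
t\ge\tau\left[\ln\ln\frac1{p_{\min}(\rho_0)}+\ln\frac1{4\epsilon}\right]\ .
\end{equation}
This limits how long a trajectory can linger near the ``false target'' states seen numerically in Ref.~\cite{B05}, however many of them it visits and whatever coherences it carries.

Reference \cite{B05} also considers the choice $\tau=\hbar\Delta_M/2\kB\Delta_H$. It makes $\tau_D=\hbar/2\Delta_H$, and so gives the fastest dissipation for which $\tau_D$ respects the Mandelstam-Tamm bound. The simulations there show a nonexponential approach to equilibrium, which we can now explain.

Let $\rho_0>0$ and $\rho_0\ne\rho_{\rm e}$. Then $v>0$ at every finite $u$, because a smooth autonomous flow cannot arrive at a fixed point. Physical time is recovered from $\dd t=\hbar v\,\dd u/2\Delta_H$. The spread $\Delta_H$ is bounded away from zero, since the trajectory stays in a compact set of positive definite states. As $\ell$ is finite, $u=\infty$ corresponds to a finite time $t_{\rm e}$, at which equilibrium is reached exactly. With $\overline{\Delta_H}$ the time average over $[0,t_{\rm e}]$,
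\begin{equation}\label{reverse}
t_{\rm e}\,\overline{\Delta_H}=\frac\hbar2\,\ell\le\frac\hbar2\min\left\{(y+1)\sqrt{\frac{\Sigma}{2y}}\ ,\ C_N\right\}\ .
\end{equation}
This time-energy relation bounds the duration from above.

\section{\label{Example}Examples. Exactly solvable trajectories and optimality of the bounds}

In this section $\V$ is spanned by $I$ and $H$, and we write $s=e^{-u}$.

\emph{Relation (\ref{main}).} Given $0\le a\le b$, take $\Hil=\mathbb C^2\oplus\mathbb C^m\oplus\mathbb C^n$ and
\begin{equation}
H=\varepsilon\hat\sigma_z\oplus0\oplus0\ ,\qquad\rho_0\propto e^{-K}\ ,\qquad
K=\frac a2\hat\sigma_x\oplus\left(-\frac b2I_m\right)\oplus\frac b2I_n\ ,
\end{equation}
where $\hat\sigma_{x,y,z}$ are the Pauli matrices. For every function $f$ we have $\Tr[Hf(K)]=0$. Hence $G\propto I$ at every state proportional to $e^{-sK}$, and the solution is $\trho\propto e^{-sK}$, with $\Delta M=\kB s\,\Delta K$.

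Let $p$ be the probability of the first block. That block of $\trho$ is $\frac p2[I-\tanh(sa/2)\hat\sigma_x]$, so in the interaction picture $L_U=-(2\varepsilon/\hbar)\tanh(sa/2)\,\hat\sigma_y\oplus0\oplus0$. Since $\Delta_H^2=p\varepsilon^2$,
\begin{equation}\label{exU}
\Delta_{L_U}=\frac{2\Delta_H}\hbar\tanh\frac{ae^{-u}}2\quad\text{at all times}\ .
\end{equation}

Replacing the first block of $\rho_0$ by its smallest eigenvalue times the identity shows that $\chi_0\le a$. Comparing (\ref{exU}) at $u=0$ with (\ref{ubound}) then gives $\chi_0=a$. Similarly, $\delta_0\le b$ by (\ref{crude}). Equality holds because every $X\in\V$ acts as a single scalar on the last two blocks.

Now fix $u$, and let $m,n\to\infty$ with $n/m\to e^{sb}$. The last two blocks each acquire probability $1/2$, so $\Delta_M/\kB\to\delta_0e^{-u}/2$. The value of $\Delta_H$ can be held fixed by adjusting $\varepsilon$. Since (\ref{fisher}) is attained, we conclude that for any prescribed $\chi_0\le\delta_0$, $u$, $\Delta_H$ and $\tau$,
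\begin{equation}
\sup\frac1{\tau_F^2}=\frac{4\Delta_H^2}{\hbar^2}\tanh^2\frac{\chi_0e^{-u}}2+\frac{\delta_0^2e^{-2u}}{4\tau^2}\ ,
\end{equation}
where the supremum is over systems, initial states and observables. No better bound in these variables exists.

\emph{Relations (\ref{global}) and (\ref{uniform}).} Take $\Hil=\mathbb C^m\otimes\mathbb C^2$, $H=I\otimes h$ with $h$ nondegenerate, and $\rho_0\propto e^{-x}\otimes e^{-\beta h}$ with $x={\rm diag}(x_1,\dots,x_m)$. The two factors are uncorrelated, and substitution shows that $\rho\propto e^{-sx}\otimes e^{-\beta h}$ is the solution. Writing $q_j\propto e^{-sx_j}$ for the probabilities in the first factor, we have
\begin{equation}
v^2=s^2\,{\rm Var}_q(x)\ ,\qquad\delta_0=\max_jx_j-\min_jx_j\ .
\end{equation}

For $m=2$ this gives $v=s\delta_0/[2\cosh(s\delta_0/2)]$. As $\delta_0\to0$ we find $\ell\sim\delta_0/2$, $\Sigma\sim\delta_0^2/8$ and $y\to1$, so both inequalities in (\ref{global}) are asymptotically attained. For large $\delta_0$, the smaller probability $1/(1+e^{s\delta_0})$ stays below $1/(1+e)$ until $u=\ln\delta_0$. Relaxation of the state can thus take the doubly logarithmic time that appears in (\ref{loglog}).

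For $x_j=j$ we have
\begin{equation}
v^2=\frac{(s/2)^2}{\sinh^2(s/2)}-\frac{(ms/2)^2}{\sinh^2(ms/2)}\le1\ ,
\end{equation}
so that $\ell\ge\int v^2\,\dd u=\Sigma$. As $m\to\infty$, $\Sigma=\ln m+O(1)$ and $\delta_0=m-1$, whence $y\sim2\ln m$. The middle member of (\ref{global}) is then asymptotic to $(\ln m)^2$, and so is $\ell^2$. Both the logarithmic factor and its coefficient in the first inequality are therefore sharp.

For $x_j=R^j$ with $R\to\infty$, the distribution $q$ at $s=R^{-k-1/2}$ tends to the uniform distribution on the first $k$ levels. The element $v\,\dd u$ is twice the arc length traced by $(\sqrt{q_j})$ on the unit sphere. The angle between the points for $k-1$ and $k$ is $\arcsin(1/\sqrt k)$. Hence
\begin{equation}\label{lower}
C_{2m}\ge2\sum_{k=2}^m\arcsin\frac1{\sqrt k}\ge4\left(\sqrt{m+1}-\sqrt2\right)\ ,
\end{equation}
so the constant in (\ref{uniform}) must grow with the dimension.

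\emph{Relation (\ref{variance}).} Let $\rho$ be singular with $\Delta_S>0$, and let $P$ project onto its range. Take $H=\lambda S+K$, where the hermitian operator $K$ has matrix elements only between the range and the kernel. Then $\sigma_{SK}=0$ and $L_U=-2i[K,P]/\hbar$, so
\begin{equation}
\hbar^2\Delta_{L_U}^2/4=\sigma_{KK}=\sigma_{HH}(1-r_{SH}^2)\ .
\end{equation}
Also $\sigma_{MM}=\sigma_{SS}(1-r_{SH}^2)$, because only the energy is conserved. Thus $F=L$ gives equality in (\ref{variance}). Every $\Delta_H>0$ and every $r_{SH}\in(-1,1)$ is obtained by varying $\lambda$ and $K$.

\section{\label{Conclusions}Conclusions}

In SEA dynamics the initial state bounds the characteristic times for the entire future, as it does in unitary dynamics. The role of the conserved energy spread is shared by two distances that decay at least as fast as $e^{-t/\tau}$. This gives the optimal relation (\ref{main}), which implies (\ref{old}) and improves on it by a factor that grows exponentially with time. It also gives the global relaxation law (\ref{Sdecay}) and the bound (\ref{global}) on the number of characteristic times, neither of which involves the dimension.

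Our proofs are limited to finite-level systems with a time-independent Hamiltonian, and they do not cover the SEA equation for structured composite systems. The constant $C_N$ is shown to be finite but is not computed. Its true growth, beyond the lower bound (\ref{lower}), remains open.

\appendix
\section{\label{Appendix}A bound that depends only on the dimension}

To prove (\ref{uniform}) we use a method of Kurdyka and D'Acunto \cite{Kurdyka}, in which a gradient trajectory is compared with a curve of nearly smallest gradient. Applying it to $\sqrt\rho$ avoids the singularity of the Fisher metric at zero eigenvalues.

A set or function is called definable if it can be described by a first-order formula over the real numbers built from addition, multiplication, order and the exponential. Wilkie \cite{Wilkie} proved that this structure is o-minimal. We need two standard consequences \cite{vdD}.

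(i) From a definable family of nonempty sets one can choose an element of each set as a definable function of the parameters.

(ii) For a definable family of real functions on intervals there is an integer, independent of the parameters, with the following property. Apart from finitely many points, each interval is the union of at most that many open subintervals, on each of which the function is $C^1$ and monotone or constant.

Write $\zeta(\rho)=\mean S/\kB$. For any state, singular or not,
\begin{equation}
v(\rho)^2=\min_{G\in\V}\Tr[\rho(S/\kB-G)^2]\ .
\end{equation}
The minimizer need not be unique, but $\sqrt\rho\,\Delta M$ is. Along any $C^1$ curve $\omega$ of states of constant rank, $\zeta'=\Tr(S\omega')/\kB$. The SEA dynamics preserves the rank \cite{SEA,Gheorghiu}, so $\dd\zeta/\dd u=v^2$ on every trajectory.

Fix $N$. As parameters we take $N^2$ hermitian matrices $Y_j$ that span $\V$ (with repetitions allowed), their conserved mean values, and a number $\epsilon>0$. Let $\Omega$ be the convex set of states with these mean values. For $z$ in the interval $\zeta(\Omega)$, define
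\begin{equation}
\varphi(z)=\inf\{v(\rho):\ \rho\in\Omega,\ \zeta(\rho)=z\}\ .
\end{equation}
Spectral decompositions can be expressed by quantifying over unitary matrices and eigenvalues. Hence $\zeta$, $v$, $\varphi$, the square root and the rank are all definable, jointly with the parameters.

By (i), there is a definable family of curves $\omega(z)\in\Omega$ with $\zeta(\omega(z))=z$ and $v(\omega(z))\le\varphi(z)+\epsilon$. Let $T(z)=\sqrt{\omega(z)}$. By (ii), $\zeta(\Omega)$ splits, apart from finitely many points, into at most $n_N$ intervals, where $n_N$ depends only on $N$. On each of them the rank of $\omega$ is constant, and the $2N^2$ real and imaginary parts of the entries of $T$ are $C^1$ and monotone. These parts lie in $[-1,1]$, so in the Hilbert-Schmidt norm
\begin{equation}\label{Tlength}
\int\|T'(z)\|_2\,\dd z\le4N^2n_N\ .
\end{equation}

On each interval, $\Tr(Y\omega')=0$ for all $Y\in\V$, and $\omega'=T'T+TT'$. With $\Delta M$ evaluated at $\omega(z)$, the Schwarz inequality gives
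\begin{equation}
1=\frac{\dd\zeta(\omega)}{\dd z}=\frac{\Tr(\Delta M\,\omega')}{\kB}\le2v(\omega)\,\|T'\|_2\le2[\varphi(z)+\epsilon]\,\|T'\|_2\ .
\end{equation}

Now consider any SEA trajectory in $\Omega$, over any interval of $u$. Along it $\zeta$ is nondecreasing and $v\ge\varphi(\zeta)$. Therefore, by (\ref{Tlength}),
\begin{equation}
\int\frac{v^2}{v+\epsilon}\,\dd u\le\int_{\zeta(\Omega)}\frac{\dd z}{\varphi(z)+\epsilon}\le8N^2n_N\ .
\end{equation}
Monotone convergence as $\epsilon\to0$ proves (\ref{uniform}), with $C_N=8N^2n_N$.

The trace norm of $\dd\trho/\dd u$ is at most $v$. It follows that every trajectory, in the interaction picture, has a limit both in the remote past and in the remote future.

\end{document}
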